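\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathbb{F}_q}

\title[The value set bound for polynomial maps]{A short proof of the value set bound for polynomial maps over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Mullen--Wan--Wang bound for the value set of a polynomial map over a finite field, in the stronger form due to Kosters. The proof exhibits the value set as the zero set of one explicit univariate polynomial of small enough degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fq$ denote the field with $q$ elements, and let $p$ be its characteristic. The image $V_f$ of a polynomial map $f:\fq^n\to\fq^n$ is called its {\it value set}. A map of small degree that omits one value has to omit many. For a univariate polynomial of degree $d\geq1$ which does not permute $\fq$, Wan \cite{W} proved the bound $|V_f|\leq q-(q-1)/d$, conjectured by Mullen, and Turnwald \cite{Tu} gave a simpler proof. Mullen, Wan and Wang \cite[Theorem 2.1]{MWW} extended the bound to several variables: a non-surjective map of degree $d\geq 1$ satisfies
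\begin{equation}\label{mww}
|V_f|\leq q^n-\min\Big\{\frac{n(q-1)}{d},\,q\Big\}.
\end{equation}
Kosters \cite{Ko} then showed that the minimum can be replaced by $n(q-1)/d$, and Smith \cite{Sm2} found a second proof of this. Refinements that depend on the individual monomials of $f$, which we do not consider here, can be found in \cite{Sm1,Sm2,ZC}.

In Section~\ref{main} we prove Kosters' bound, and hence (\ref{mww}), by summing the product $\prod_x(T-f(tx))$ over all $t\in\F_{q^n}$. The earlier proofs in several variables rest either on $p$-adic liftings or on base $q$ digit sums. This one uses neither, and it does not assume the univariate case. Its only lemma comes from the fact that $\sum_{a\in\fq}a^u=0$ for $0\leq u<q-1$.

\section{Value sets as zero sets of univariate polynomials}\label{main}

Throughout this section $n$ and $d$ are positive integers, and
\[
f=(f_1,\dots,f_n):\fq^n\longrightarrow\fq^n
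\]
is given by polynomials $f_i\in\fq[x_1,\dots,x_n]$ of total degree at most $d$.

\begin{theorem}[\cite{MWW,Ko}]\label{bound}
If $f$ is not surjective, then
\[
|V_f|\leq q^n-\frac{n(q-1)}{d}.
\]
In particular, {\rm(\ref{mww})} holds.
\end{theorem}

We first describe the earlier proofs and what we take from them. As in \cite{MWW}, they identify $\fq^n$ with the field $\F_{q^n}$. The proofs in \cite{MWW,Sm2} then lift $f$ to characteristic zero, estimate the $p$-adic valuations of the power sums of its values, and apply a criterion of Wan, Shiue and Chen \cite{WSC}. The closest proof to ours is that of Kosters \cite{Ko}, who follows Turnwald \cite{Tu} in working with the elementary symmetric functions of the values. He rewrites $f$ as a univariate polynomial over $\F_{q^n}$, expresses its total degree through the digit sums of the exponents, and bounds the digit sums of the multiples of $q^n-1$. He concludes with a lemma on $\F_{q^n}^*$-invariant polynomials and a congruence between power series.

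The use of the product $\prod_x(T-f(x))$, of its invariance under scaling $x$, and of a count of roots goes back to Turnwald. Scaling by $\F_{q^n}^*$ in several variables is due to Kosters. The step we add is to sum over all scaling factors $t$, zero included, and to measure degrees in the coordinates of $t$. There is then no need to rewrite $f$, and the degree bound comes directly from the following classical lemma, familiar from the proof of the Chevalley--Warning theorem (see \cite{Ax}).

\begin{lemma}\label{sum}
Let $P(t_1,\dots,t_n)$ be a polynomial of total degree less than $n(q-1)$ with coefficients in an extension field of $\fq$. Then $\sum_{t\in\fq^n}P(t)=0$.
\end{lemma}

\begin{proof}
By linearity we may take $P$ to be a monomial. One of its $n$ exponents $u$ is less than $q-1$, and the sum has $S=\sum_{a\in\fq}a^u$ as a factor. If $u=0$, then $S=q\cdot 1=0$. Otherwise there is $c\in\fq^*$ with $c^u\neq1$. Replacing $a$ by $ca$ gives $S=c^uS$, so again $S=0$.
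\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Identify $\fq^n$ with $K=\F_{q^n}$ by means of a basis $e_1,\dots,e_n$ over $\fq$, so that $f=f_1e_1+\cdots+f_ne_n$. Define $G\in K[T]$ by
\begin{equation}\label{G}
G(T)=T-f(0)-\sum_{t\in K}\ \prod_{x\in K}\big(T-f(tx)\big).
\end{equation}

We evaluate $G$ at $y\in K$. The term $t=0$ of the sum is $(y-f(0))^{q^n}=y-f(0)$. For each of the other $q^n-1$ values of $t$, the map $x\mapsto tx$ permutes $K$. Therefore
\[
G(y)=-(q^n-1)\prod_{x\in K}\big(y-f(x)\big)=\prod_{x\in K}\big(y-f(x)\big).
\]
So the set of zeros of $G$ in $K$ is exactly $V_f$. Since $V_f\neq K$, the polynomial $G$ is non-zero, and hence $|V_f|\leq\deg G$.

It remains to bound the degree. For fixed $x$, the coordinates of $tx$ are $\fq$-linear forms in the coordinates $t_1,\dots,t_n$ of $t$. Thus $f(tx)$ is a polynomial over $K$ of degree at most $d$ in $t_1,\dots,t_n$, and the coefficient of $T^{q^n-k}$ in $\prod_x(T-f(tx))$ is a polynomial of degree at most $kd$ in $t_1,\dots,t_n$. By Lemma~\ref{sum}, this coefficient sums to zero over $t$ whenever $0\leq k<n(q-1)/d$. Hence the sum in (\ref{G}) has degree at most $q^n-n(q-1)/d$ in $T$. So does $T-f(0)$, because $q^n\geq 1+n(q-1)$. We conclude that
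\[
|V_f|\leq\deg G\leq q^n-\frac{n(q-1)}{d}.\qedhere
\]
\end{proof}

{\bf Remark}. The bound is attained whenever $n=d\geq2$, by the following example from \cite{Ko}, whose case $n=2$ is in \cite{MWW}. Let $N(x_1,\dots,x_{n-1})$ be the norm form of $\F_{q^{n-1}}$ over $\fq$. It has degree $n-1$ and its only zero in $\fq^{n-1}$ is the origin. The map $(x_1,\dots,x_{n-1},x_nN)$ therefore omits exactly the $q-1$ points $(0,\dots,0,c)$ with $c\neq0$.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, {\it Amer. J. Math.} 86 (1964), 255--261.

\bibitem{Ko} M. Kosters, Polynomial maps on vector spaces over a finite field, {\it Finite Fields Appl.} 31 (2015), 1--7; arXiv:1404.6884.

\bibitem{MWW} G. L. Mullen, D. Wan and Q. Wang, Value sets of polynomial maps over finite fields, {\it Q. J. Math.} 64 (2013), 1191--1196; arXiv:1210.8119.

\bibitem{Sm1} L. Smith, Polytope bounds on multivariate value sets, {\it Finite Fields Appl.} 28 (2014), 132--139; arXiv:1310.2958.

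\bibitem{Sm2} L. Smith, {\it Refining Multivariate Value Set Bounds}, Ph.D. thesis, University of California, Irvine, 2015; arXiv:1507.04085.

\bibitem{Tu} G. Turnwald, A new criterion for permutation polynomials, {\it Finite Fields Appl.} 1 (1995), 64--82.

\bibitem{W} D. Wan, A $p$-adic lifting lemma and its applications to permutation polynomials, Lecture Notes in Pure and Appl. Math., Vol. 141, Marcel Dekker, New York, 1992, 209--216.

\bibitem{WSC} D. Wan, P. J. S. Shiue and C. S. Chen, Value sets of polynomials over finite fields, {\it Proc. Amer. Math. Soc.} 119 (1993), 711--717.

\bibitem{ZC} H. Zan and W. Cao, Powers of polynomials and bounds of value sets, {\it J. Number Theory} 143 (2014), 286--292.

\end{thebibliography}
\end{document}
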